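\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{problem}{Problem}
\newtheorem*{problemp}{Problem$'$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\begin{document}

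\title{Matrix Fej\'er--Riesz theorem with gaps:\\ exact ranks with size-independent degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zalar proved that a matrix polynomial $F$ which is positive semidefinite on a compact semialgebraic set $K\subset\RR$ is a weighted sum of hermitian squares. Jindal and Zalar showed that degree $\deg F+c$ suffices. We determine how many rows the factors need, and we attain these numbers within a degree bound of the same form. Let $K$ be a finite union of compact intervals with boundary polynomial $g$. Then $F=A^*A+gB^*B$, where $A$ has $r$ rows and $B$ has $s$ rows, if and only if $F$ has at most $r$ positive and at most $s$ negative eigenvalues at each real point outside $K$. The degrees exceed $\deg F$ by at most a constant which depends only on $K$. For general squarefree weights we find the sharp order of the trade-off between ranks and degrees. We also treat unbounded sets and operator coefficients.
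\end{abstract}

\noindent\textit{Keywords:} matrix polynomials, sums of hermitian squares, inertia, quadratic modules, degree bounds.

\noindent\textit{MSC:} 14P10, 13J30, 47A56, 47A68.

\section{Introduction}

\subsection{Motivation}

Our starting point is the matrix Fej\'er--Riesz theorem on the real line (see \cite[Chapter 6]{RR} or \cite{HS}).

\begin{theorem}\label{FR}
Let $F\in M_n(\CC[x])$ be positive semidefinite on $\RR$ and of rank $r$ over $\CC(x)$. Then $F=A^*A$ for an $r\times n$ matrix polynomial $A$ with $2\deg A=\deg F$. If $r=n$, then $A$ can be chosen invertible at every point of the open upper half-plane.
\end{theorem}

The case $r<n$ reduces to the case $r=n$, since the kernel of $F$ is a direct summand of $\CC[x]^n$.

The factor $A$ has both the smallest possible degree and the smallest possible number of rows. Zalar \cite{Z} extended the existence of a representation to compact semialgebraic subsets of $\RR$, and Jindal and Zalar \cite{JZ} recovered the degree bound up to an additive constant. In both results every weight is multiplied by the square of a full $n\times n$ factor, whatever $F$ is. This leaves the following question.

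\begin{problem}
Which numbers of rows can the factors have in the matrix Fej\'er--Riesz theorem with gaps? Can the smallest numbers be attained without losing the degree bound?
\end{problem}

\subsection{Notation and known results}

For a matrix function $X$ put $X^*(x)=\overline{X(\bar x)}^{\,T}$. Let $\HH_n(\CC[x])$ be the set of $n\times n$ matrix polynomials with $F^*=F$. The numbers $n_+(M)$ and $n_-(M)$ of positive and negative eigenvalues of a hermitian matrix $M$ form its \textsl{inertia}. Intervals always have non-empty interior.

Let $w=(w_1,\ldots,w_p)$ be a tuple of nonzero real polynomials, called \textsl{weights}, and let $r=(r_1,\ldots,r_p)$ be a tuple of non-negative integers. Put
$$N=r_1+\ldots+r_p,\qquad G=w_1I_{r_1}\oplus\cdots\oplus w_pI_{r_p}.$$
A \textsl{certificate of type $r$} for $F\in\HH_n(\CC[x])$ is an identity
$$F=\sum_{j=1}^p w_jA_j^*A_j=A^*GA,\qquad A_j\in M_{r_j\times n}(\CC[x]),$$
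where $A$ is the block column formed by the $A_j$. Its \textsl{degree} is $\max_j\deg(w_jA_j^*A_j)$. More generally, a hermitian matrix $H$ \textsl{represents} $F$ over a ring if $F=A^*HA$ for a matrix $A$ over that ring.

Evaluating a certificate at a point gives two necessary conditions:
\begin{align}
n_+(F(x))\le n_+(G(x))\ \text{ and }\ n_-(F(x))\le n_-(G(x))&\qquad\text{for all }x\in\RR,\tag{I}\label{I}\\
\rank F(z)\le\rank G(z)&\qquad\text{for all }z\in\CC\setminus\RR.\tag{R}\label{R}
\end{align}
If the weights have only real zeros, then \eqref{R} follows from \eqref{I}. We can now make the question precise.

\begin{problemp}
When do \eqref{I} and \eqref{R} imply that $F$ has a certificate of type $r$, and how large must its degree be?
\end{problemp}

The \textsl{gaps} of a non-empty closed semialgebraic set $K\subseteq\RR$ are the components of $\RR\setminus K$. The \textsl{natural description} of $K$, due to Kuhlmann and Marshall \cite{KM}, has one polynomial for each gap: $(x-a)(x-b)$ for $(a,b)$, $x-a$ for $(-\infty,a)$, and $b-x$ for $(b,\infty)$. These polynomials together with $1$ are the \textsl{natural weights} of $K$. The closest earlier results are the following.

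\begin{enumerate}
\item Let $K$ be compact. Every $F$ which is positive semidefinite on $K$ has a certificate of type $(n,\ldots,n)$ for the natural weights, and for every saturated description of $K$ \cite[Theorem 2.1]{Z}. For most unbounded sets this fails \cite[Theorem 3.2]{Z}, but it holds after $F$ is multiplied by a power of $1+x^2$ \cite[Corollary 4.3]{Z}. The unbounded sets left open in \cite{Z} were settled by Sun and Zalar \cite{SZ}.
\item Jindal and Zalar \cite[Theorem A]{JZ} proved that in the compact case degree $\deg F+c$ suffices, where $c$ depends only on the weights, even for operator coefficients. They also showed that the exponent of $1+x^2$ can be chosen independently of $F$, and that $c$ cannot be chosen independently of $K$.
\item The number of rows has been studied for constant weights. Ran and Rodman \cite{RaR} determined the smallest size of a constant hermitian matrix which represents $F$. A real symmetric $F$ which is positive semidefinite on $\RR$ has a real factor with $n+1$ rows \cite{BPSV,HS}.
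\end{enumerate}

\subsection{New results}

For a union of intervals described by one polynomial, Problem$'$ has the following answer.

\begin{main}\label{A}
Let $K$ be a union of disjoint compact intervals $[a_j,b_j]$, $j=1,\ldots,m$, and let $g=-\prod_j(x-a_j)(x-b_j)$. There is a constant $c$, depending only on $K$, such that for all $n\ge1$, $r,s\ge0$ and $F\in\HH_n(\CC[x])$ the following are equivalent:
\begin{enumerate}
\item $F\succeq0$ on $K$, and $n_+(F(x))\le r$, $n_-(F(x))\le s$ for all $x\in\RR\setminus K$.
\item $F=A^*A+gB^*B$ for some $A\in M_{r\times n}(\CC[x])$ and $B\in M_{s\times n}(\CC[x])$.
\item There is such a representation in which both summands have degree at most $\deg F+c$.
\end{enumerate}
\end{main}

For general weights we need two parameters. Let $\nu$ be the smallest of the four numbers $n_\pm(G(x))$, $n_\pm(G(-x))$ for large real $x$. If $\nu\ge1$, put
$$\lambda=\frac{N-\max_jr_j}{\nu}.$$
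We have $\lambda\ge1$, because the largest block of $G$ has a single sign near $+\infty$. In Theorem \ref{A}, $\lambda=1$ whenever $r,s\ge1$.

\begin{main}\label{B}
Let the weights be squarefree and simultaneously positive at some real point. There is a constant $c$, depending only on the weights, with the following property. For every type $r$ with $\nu\ge1$ and every $n$, a polynomial $F\in\HH_n(\CC[x])$ has a certificate of type $r$ if and only if it satisfies \eqref{I} and \eqref{R}. In that case it has one of degree at most $\deg F+c\lambda$.
\end{main}

Theorem \ref{sharp} shows that the linear growth in $\lambda$ is the true order, and that none of the three hypotheses can be omitted. The hypothesis $\nu\ge1$ is a compactness condition. Without it we obtain the same ranks with a fixed denominator.

\begin{main}\label{C}
Let the weights have only real simple zeros and be simultaneously positive at some real point. There is an integer $k$, depending only on the weights, with the following property. For every type $r$ and every $n$, a polynomial $F\in\HH_n(\CC[x])$ satisfies \eqref{I} if and only if $(1+x^2)^kF$ has a certificate of type $r$. The certificate can be chosen of degree at most $\deg F+2k+2$.
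\end{main}

Theorem \ref{C} covers the natural weights of every infinite closed semialgebraic set, bounded or not. In the setting of Theorem \ref{A} the results compare as follows.
$$\begin{array}{|c|c|c|}
\hline
&\text{rows of }A\text{ and }B&\text{degree}\\ \hline
\text{Zalar}&n,\ n&\text{no bound}\\ \hline
\text{Jindal--Zalar}&n,\ n&\deg F+c(K)\\ \hline
\text{Theorem \ref{A}}&\max_{\RR\setminus K}n_+(F),\ \max_{\RR\setminus K}n_-(F)\quad\text{(minimal for each }F)&\deg F+c(K)\\ \hline
\end{array}$$

\begin{remark}
\begin{enumerate}
\item Take the natural weights of an infinite compact semialgebraic set $K$. Then $\nu\ge1$ means that each of the two linear weights gets at least one row. For the type $(n,\ldots,n)$ we have $\lambda=p-1$, and \eqref{I} says only that $F\succeq0$ on $K$. One passes to any other saturated description by substituting fixed scalar certificates for the natural weights and using Theorem \ref{FR}. So for infinite $K$, Theorem \ref{B} contains the representations of \cite[Theorem 2.1]{Z} and the complex matrix case of \cite[Theorem A]{JZ}. Our proof uses neither. Operator coefficients are treated in Section \ref{sec:op}.
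\item We do not compute the constants $c$ and $k$. Our factors have complex coefficients, and we make no claim about the ranks of real factors.
\end{enumerate}
\end{remark}

\section{The inertia conditions give certificates with a fixed denominator}\label{sec:den}

In this section we prove Theorem \ref{C}. The proof has three ingredients:
\begin{enumerate}
\item We replace $F$ by an $N\times N$ matrix polynomial $H$ which is locally congruent to $G$ (Proposition \ref{genus}). This is the passage to a lattice in the same genus, familiar from the arithmetic of quadratic and hermitian forms \cite{OM,Sh}.
\item We write $H=A^*GA$ holomorphically inside and outside an ellipse. The two solutions differ on the ellipse by a loop whose norm is bounded independently of $H$ and $N$ (Proposition \ref{two}).
\item We factor this loop, allowing poles of bounded order at one pair of conjugate points (Proposition \ref{loop}). This combines the idea of Cartan's lemma \cite{Ca} with a dimension-free version of the density of polynomial loops \cite[Proposition 3.5.3]{PS}.
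\end{enumerate}

Until Subsection \ref{sec:proofC} we assume that the weights are \textsl{normalized}: they have only real simple zeros and are positive for real $|x|\ge1$. In particular, their degrees are even. Let $Q$ be the product of $x-e$ over the distinct zeros $e$ of $w_1\cdots w_p$. We also choose a point $\omega\in\CC\setminus\RR$.

\begin{convention}
An object is \textsl{fixed} if it depends only on the weights and on $\omega$, and so not on $F$, $n$ or $r$. A number or a matrix function is \textsl{controlled} if it is bounded by a fixed constant. Matrices carry the operator norm. Neighbourhoods of real sets are taken symmetric under conjugation. By Cauchy's estimates, a holomorphic function which is controlled on a fixed open set has controlled derivatives of each fixed order on fixed compact subsets.
\end{convention}

\subsection{Replacing $F$ by a matrix of the same local type as $G$}

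\begin{proposition}\label{genus}
If $F\ne0$ satisfies \eqref{I}, then $F$ is represented over $\CC[x]$ by some $H\in\HH_N(\CC[x])$ such that $QH^{-1}$ is a matrix polynomial and $H(x)$ has the same inertia as $G(x)$ for every $x\in\RR$.
\end{proposition}

Write $\cO_z=\CC[[x-z]]$ for $z\in\CC$. We need one lemma.

\begin{lemma}\label{local}
Let $F$ satisfy \eqref{I} and $\det F\ne0$. Then $G$ represents $F$ over $\CC(x)$, and over $\cO_e$ for every $e\in\RR$.
\end{lemma}

\begin{proof}
By Witt's theorem \cite[Theorem 3.4.11]{PD}, a quadratic form over $\RR(x)$ of dimension at least $3$ which is indefinite at almost all real points is isotropic. Separating real and imaginary parts, we get the same for hermitian forms over $\CC(x)$ of dimension at least $2$. Write $G\oplus(-F)$ as an orthogonal sum of $m$ hyperbolic planes and an anisotropic form. By \eqref{I}, the latter has at least $n-m$ eigenvalues of each sign at almost all real points. Hence $m\ge n$. Since $F\oplus(-F)$ is a sum of $n$ hyperbolic planes, Witt cancellation shows that $F$ is an orthogonal summand of $G$ over $\CC(x)$.

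Now let $t=x-e$. Diagonalize $F$ by a congruence over the local ring of $\CC[x]$ at $e$. A real series with positive constant term is a square. So we may assume that the diagonal entries of $G$ are of the form $\pm1,\pm t$, and those of $F$ of the form $\pm1,\pm t,\pm t^2$. By \eqref{I} at $e$, we can cancel all entries $\pm1$ of $F$ against equal entries of $G$.

The \textsl{pattern} of an entry is the pair of its signs for $t>0$ and $t<0$. By \eqref{I}, on each side of $e$ and for each sign, $G$ has at least as many entries of that sign as $F$. We remove the remaining entries of $F$ inductively, keeping these four inequalities.

If an entry of $F$ and an entry of $G$ have the same pattern, then the second represents the first, and we cancel them. Otherwise take an entry $f$ of $F$, with pattern $(\alpha,\beta)$. Then $G$ must contain both patterns $(\alpha,-\beta)$ and $(-\alpha,\beta)$. So it contains $\diag(1,-1)$ or $\diag(t,-t)$, and all entries of $F$ equal $\pm f$. For real $\phi$, the matrix $\diag(1,-1)$ represents $\diag(\phi,-\phi)$ by means of
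$\frac12\left[\begin{smallmatrix}\phi+1&\phi-1\\ \phi-1&\phi+1\end{smallmatrix}\right]$.
As $t$ divides $f$, the two entries of $G$ represent $\diag(f,-f)$. We cancel them against $f$ and $-f$ if $-f$ occurs in $F$, and against $f$ alone otherwise. In both cases the four inequalities persist.
\end{proof}

\begin{proof}[Proof of Proposition \ref{genus}]
After splitting off the kernel of $F$ we may assume that $\det F\ne0$. By Lemma \ref{local}, $F=A_0^*GA_0$ with $A_0$ rational. For each $z\in\CC$ we define an $\cO_z$-lattice $L_z\subset\CC((x-z))^N$ which contains the columns of $A_0$. If neither $z$ nor $\bar z$ is a pole of $A_0$, let $L_z=\cO_z^N$.

Let $z$ be a real pole. By Lemma \ref{local} and Witt's extension theorem, there is an isometry $U$ of $G$ over $\CC((x-z))$ such that $UA_0$ has entries in $\cO_z$. Put $L_z=U^{-1}\cO_z^N$.

Let $\operatorname{Im}z>0$, where $z$ or $\bar z$ is a pole. Put
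$$L_z=A_0\cO_z^n+(x-z)^m\cO_z^N,\qquad L_{\bar z}=\{v: v^*GL_z\subseteq\cO_z\}.$$
Since $A_0^*GA_0$ is a polynomial, $L_{\bar z}$ contains the columns of $A_0$ when $m$ is large.

There is a $\CC[x]$-lattice in $\CC(x)^N$ with the completions $L_z$ \cite[\S81]{OM}. Let the columns of $\Lambda$ be a basis of it, and put $H=\Lambda^*G\Lambda$. Then $\Lambda^{-1}A_0$ is a polynomial, so $H$ represents $F$. At a nonreal point $H$ is regular and invertible, because $L_z$ and $L_{\bar z}$ are dual. At a real point $e$ it is congruent to $G$ over $\cO_e$. This gives all the stated properties.
\end{proof}

\subsection{Controlled solutions near $[-1,1]$ and outside it}

We use the substitution $x=(\xi+\xi^{-1})/2$. It identifies $\{|\xi|>1\}$ with $\CC\setminus[-1,1]$ and commutes with conjugation, so $X^*$ has the same meaning in both variables.

\begin{proposition}\label{two}
Let $H$ be as in Proposition \ref{genus}. There is a fixed $\rho_0>1$ such that
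$$H=\Theta^*\Theta=\Xi^*G\,\Xi$$
for $N\times N$ matrix functions with the following properties. The function $\Theta$ is a Laurent polynomial in $\xi$ and is invertible for $|\xi|>1$. The function $\Xi$ is holomorphic in $x$ inside the ellipse $|\xi|=\rho_0$. The quotient $\Xi\Theta^{-1}$ is controlled on fixed compact subsets of $\{1<|\xi|<\rho_0\}$.
\end{proposition}

We have no bound on the degree or the coefficients of $H$. We first treat matrices for which bounds are given.

\begin{lemma}\label{congr}
Let $H_1=H_1^*$ and $QH_1^{-1}$ be holomorphic and controlled on a fixed neighbourhood of $[-1,1]$. Suppose that $H_1$ and $G$ have the same size, and the same inertia at the real points of this neighbourhood. Then $\Phi^*H_1\Phi=G$ on a smaller fixed neighbourhood, where $\Phi$ and $\Phi^{-1}$ are holomorphic and controlled.
\end{lemma}

\begin{proof}
We use the following observation twice. Suppose that $M$ and $MX$ are hermitian holomorphic functions, and that $X$ is holomorphic with $\|X-I\|\le\frac12$. Then $X^*M=MX$, so the binomial series gives
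\begin{equation}\label{sqrt}
(X^{-1/2})^*\,MX\,X^{-1/2}=M.
\end{equation}

\noindent\textbf{Step 1:} \textsl{A solution on a fixed disc about each $e\in[-1,1]$.}
With $t=x-e$, write $H_1=P_0+tP_1+\ldots$ and $H_1^{-1}=R_{-1}/t+R_0+\ldots$. These coefficients are controlled. From $P_0R_0+P_1R_{-1}=I$ and $R_{-1}P_0=0$ we get $P_0R_0P_0=P_0$. So the nonzero eigenvalues of $P_0$ have controlled inverses. Hence the compression $H_a$ of $H_1$ to $\ran P_0$ has a controlled inverse on a fixed disc.

The Schur complement of $H_a$ has the form $tH_b$ with $H_b$ controlled. Its inverse is a corner of $H_1^{-1}$, so $H_b^{-1}$ is controlled as well. A controlled constant congruence turns $H_a(e)$ and $H_b(e)$ into diagonal matrices $J_a$, $J_b$ with entries $\pm1$. By \eqref{sqrt}, $H_1$ is congruent to $J_a\oplus tJ_b$ on a fixed disc, through a matrix which is controlled together with its inverse. The same holds for $G$. The signs in $J_a$ and $J_b$ are determined by the inertia at $e$ and just to the right of $e$, so the two normal forms agree up to a permutation.

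\smallskip
\noindent\textbf{Step 2:} \textsl{A smooth solution on $[-1,1]$.}
Choose a fixed subdivision of $[-1,1]$, by points which are not zeros of $Q$, such that each closed piece lies in one of these open discs. Let $\Phi'$ and $\Phi''$ be the solutions to the left and right of a division point $x_1$, and let $J=\operatorname{sign}G(x_1)$. For real $x$ near $x_1$, the matrix
$$S=|G|^{1/2}(\Phi')^{-1}\Phi''|G|^{-1/2}$$
lies in the unitary group of $J$. On a fixed interval about $x_1$ we can write $S(x)=e^{Y_1}e^{Y_2}e^{Y_3(x)}$ with controlled $Y_i$ in the Lie algebra of this group. Here $e^{Y_1}e^{Y_2}$ is the polar decomposition of $S(x_1)$, whose unitary factor commutes with $J$, and $Y_3=\log(S(x_1)^{-1}S)$.

Let $\chi$ be a fixed smooth function which passes from $0$ to $1$ within this interval. Then
$$\Phi'|G|^{-1/2}e^{\chi Y_1}e^{\chi Y_2}e^{\chi Y_3}|G|^{1/2}$$
is a solution which joins $\Phi'$ to $\Phi''$. We obtain a smooth $\Phi_0$ on $[-1,1]$ with $\Phi_0^*H_1\Phi_0=G$, such that $\Phi_0$ and $\Phi_0^{-1}$ are controlled in the $C^2$-norm.

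\smallskip
\noindent\textbf{Step 3:} \textsl{A holomorphic solution.}
Fix a small $\varepsilon>0$. Bernstein approximation, corrected by Lagrange interpolation, gives a matrix polynomial $\Phi_1$ with controlled degree and coefficients which is $\varepsilon$-close to $\Phi_0$ in the $C^1$-norm and equals $\Phi_0$ at the zeros of $Q$. Then $E=\Phi_1^*H_1\Phi_1-G$ vanishes at these zeros, and its $C^1$-norm on $[-1,1]$ is at most a fixed multiple of $\varepsilon$.

The weights have simple zeros. So $X=I+G^{-1}E$ is holomorphic and controlled on a fixed neighbourhood of $[-1,1]$. If $\varepsilon$ is small enough, then $\|X-I\|\le\frac14$ and $\Phi_1^{-1}$ is controlled on $[-1,1]$. On a smaller fixed neighbourhood we still have $\|X-I\|\le\frac12$, and $\Phi_1^{-1}$ is still controlled. By \eqref{sqrt} we can take $\Phi=\Phi_1X^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
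For real $\xi\ne0$ we have $|x|\ge1$, so $H$ is positive definite. Apply Theorem \ref{FR} in the variable $\xi$ to $\xi^{2m}H$ with $m$ large. This gives a Laurent polynomial $\Theta$ with $H=\Theta^*\Theta$ which is invertible in the upper half-plane. Since $\Theta^{-1}=H^{-1}\Theta^*$, the poles of $\Theta^{-1}$ in $\CC\setminus\{0\}$ are simple and belong to the fixed finite set
$$\Pi=\{\xi: |\xi|=1,\ \operatorname{Im}\xi<0,\ Q(x(\xi))=0\}.$$
Put
$$C(\xi)=\Theta(1/\xi)\Theta(\xi)^{-1}.$$
As $H$ is invariant under $\xi\mapsto1/\xi$, the rational function $C$ is unitary on the real line. In particular, it has no pole at $0$ or $\infty$. So $C\cdot\prod_{\pi\in\Pi}(\xi-\pi)$ is a polynomial of degree at most $|\Pi|$, and its coefficients are controlled because $\|C\|=1$ on $\RR$. Moreover,
$$C^*(\xi)=C(\xi)^{-1}=C(1/\xi),\qquad C(\pm1)=I,\qquad \|C(\xi)\|\le1\ \text{ for }\operatorname{Im}\xi\ge0.$$

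\noindent\textbf{Claim.} $(I+C)^{-1}$ is controlled on a fixed neighbourhood of the closed upper unit semicircle.

\smallskip
\noindent\textsl{Proof of Claim.} For a unit vector $v\in\CC^N$, the function $\operatorname{Re}v^*(I+C)v$ is harmonic and non-negative in the upper half-plane. It is at least $1$ on fixed neighbourhoods of $\pm1$. By Harnack's inequality it has a fixed positive lower bound on the whole semicircle. This bounds $(I+C)^{-1}$ there, and the bound on the derivative of $C$ gives the Claim.

\smallskip
The Laurent polynomial $T=\Theta(\xi)+\Theta(1/\xi)=(I+C)\Theta$ is a polynomial in $x$. The upper semicircle is mapped onto $[-1,1]$. So by the Claim, $T$ is invertible on a fixed neighbourhood of $[-1,1]$. Put $H_1=(T^*)^{-1}HT^{-1}$. Then
$$H_1=C(I+C)^{-2},\qquad H_1^{-1}=2I+C(\xi)+C(1/\xi).$$
Hence $H_1$ and $QH_1^{-1}$ are controlled near $[-1,1]$, and Lemma \ref{congr} gives $\Phi$. The function $\Xi=\Phi^{-1}T$ satisfies $\Xi^*G\,\Xi=H$ and $\Xi\Theta^{-1}=\Phi^{-1}(I+C)$, as required.
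\end{proof}

\subsection{Factorization of unitary loops}

Fix $\rho>1$ such that $\rho^2<\rho_0$ and $\omega$ lies outside the ellipse $|\xi|=\rho^2$. Let $\cW$ be the Banach algebra of $N\times N$ matrix functions $X=\sum_{l\in\mathbb Z}X_l\xi^l$ on $|\xi|=\rho$ with
$$\|X\|_\cW=\sum_l\|X_l\|\rho^l<\infty.$$
The involution $X^*=\sum_lX_l^*\xi^l$ is isometric. We call $X$ \textsl{unitary} if $X^*X=I$ and \textsl{skew} if $X^*=-X$.

Let $\cW_\inn$ be the closed subalgebra defined by $X_{-l}=X_l$ for all $l$. Its elements extend holomorphically in $x$ to the inside of the ellipse $|\xi|=\rho$. Let $\cW_\out$ be the closed subalgebra defined by $X_l=0$ for $l>0$. Its elements extend holomorphically to the outside, including $\infty$. The maps
$$X\mapsto X^\inn=\sum_{l>0}X_l(\xi^l+\xi^{-l})\in\cW_\inn,\qquad X\mapsto X^\out=X-X^\inn\in\cW_\out$$
have controlled norms and commute with the involution.

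Let $\cV_k$ be the set of unitary elements of $\cW$ which extend holomorphically to the outside, including $\infty$, except for poles of order at most $k$ at $\omega$ and $\bar\omega$. Then $\cV_k\cV_l\subseteq\cV_{k+l}$. Put $b=(x-\omega)/(x-\bar\omega)$, so that $b^*=b^{-1}$. Suppose that $Z$ is a constant matrix with $Z^2=0$. Let $P$ be the orthogonal projection onto $\ran Z$ and $B=bP+I-P$. Then
\begin{equation}\label{elem}
\exp(Zb^l-Z^*b^{-l})=B^le^{Z-Z^*}B^{-l}\in\cV_l\qquad(l\ge0).
\end{equation}

Each weight has a holomorphic square root on $\CC\setminus[-1,1]$ which is positive for $x>1$. Put $D=\bigoplus_j\sqrt{w_j}\,I_{r_j}$. Then $D^*=D$ and $D^2=G$.

\begin{proposition}\label{loop}
Let $\Psi$ be unitary, holomorphic and controlled on a fixed annulus about $|\xi|=\rho$. Then
$$\Psi=DUD^{-1}V,$$
where $U$ is invertible in $\cW_\inn$, $V\in\cV_k$, and $k$ is controlled.
\end{proposition}

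The proof rests on Lemmas \ref{small} and \ref{dense}.

\begin{lemma}\label{small}
There is a fixed $\delta>0$ such that every unitary $\Psi\in\cW$ with $\|\Psi-I\|_\cW<\delta$ has a factorization as in Proposition \ref{loop}.
\end{lemma}

\begin{proof}
We first decompose a skew $X\in\cW$, with blocks $X_{ij}$ of size $r_i\times r_j$, as
\begin{equation}\label{split}
X=X'+X''+\sum_{i<j}\sum_{l=1}^{\kappa_{ij}}\bigl(Z_{ijl}b^l-Z_{ijl}^*b^{-l}\bigr),\qquad \kappa_{ij}=\tfrac12\deg(w_iw_j).
\end{equation}
Here $X'\in D\cW_\inn D^{-1}$ and $X''\in\cW_\out$ are skew. The constant matrix $Z_{ijl}$ is supported in the block $(i,j)$, so its square is zero.

On the diagonal put $X'_{jj}=X_{jj}^\inn$ and $X''_{jj}=X_{jj}^\out$. For $i<j$ put
$$y=\sqrt{w_i}\sqrt{w_j}\,(x-\bar\omega)^{-\kappa_{ij}},\qquad f=X_{ij}/y,\qquad X'_{ij}=yf^\inn.$$
The remainder $yf^\out$ extends to the outside with its only pole at $\bar\omega$, of order at most $\kappa_{ij}$. We write it as $\sum_lZ_{ijl}b^l+X''_{ij}$ with $X''_{ij}$ free of poles. The blocks $(j,i)$ are determined by skewness. The blocks $(i,j)$ and $(j,i)$ of $D^{-1}X'D$ are
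$$w_j(x-\bar\omega)^{-\kappa_{ij}}f^\inn\qquad\text{and}\qquad -w_i(x-\omega)^{-\kappa_{ij}}(f^\inn)^*,$$
so $D^{-1}X'D\in\cW_\inn$. This proves \eqref{split}. All its terms are real-linear functions of $X$ with controlled norms; for the $Z_{ijl}$ this follows from Cauchy's estimates.

Now define
$$\mathcal F(X)=e^{X'}e^{X''}\prod_{i,j,l}\exp\bigl(Z_{ijl}b^l-Z_{ijl}^*b^{-l}\bigr).$$
This element is unitary, and by \eqref{elem} it has the required factorization. The number of exponentials is fixed, and their exponents add up to $X$. So $\log\mathcal F(X)-X$ is a power series which starts in degree two and has a fixed convergent majorant. It takes skew values and is $\frac12$-Lipschitz on a fixed ball about $0$. By the contraction principle, the range of $\log\mathcal F$ contains a fixed ball about $0$ in the space of skew elements. For small $\delta$ this ball contains $\log\Psi$.
\end{proof}

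\begin{lemma}\label{dense}
Let $\Psi$ be as in Proposition \ref{loop} and let $\delta>0$ be fixed. There are a skew scalar function $\varphi\in\cW$ and $R\in\cV_k$, with $k$ controlled, such that $\|e^{-\varphi}\Psi R^*-I\|_\cW<\delta$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} \textsl{A product of exponentials.}
For $s\in[0,1]$ let $M_s$ be the constant matrix $\Psi(\rho e^{is\pi})$. Define
$$\Psi_s(\rho e^{i\theta})=\Psi(\rho e^{is\theta})\,(M_s^*M_s)^{-\theta/(2\pi)}\qquad(0\le\theta\le\pi).$$
The values at $\theta=0$ and $\theta=\pi$ are unitary matrices. So the rule $\Psi_s^*\Psi_s=I$ extends $\Psi_s$ continuously to the lower semicircle. We have $\Psi_1=\Psi$, and $\Psi_0$ is a constant unitary matrix.

Both $\Psi$ and $\Psi^{-1}=\Psi^*$ are controlled. Hence $\Psi_s$ and $\partial_s\Psi_s$ are continuous on the circle and have controlled $C^2$-norms on each closed semicircle. Two integrations by parts bound their Fourier coefficients by a fixed multiple of $(1+l^2)^{-1}$. Thus $s\mapsto\Psi_s$ is a controlled path in $\cW$ with a controlled Lipschitz constant.

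For a large fixed $m$ we can therefore put $X_i=\log(\Psi_{(i-1)/m}^*\Psi_{i/m})$ for $i=1,\ldots,m$. Let $X_0$ be a skew logarithm of $\Psi_0$ of norm at most $\pi$. The $X_i$ are skew and continuous, with controlled $C^2$-norms on the semicircles, so their Fourier coefficients obey a bound of the same kind. Put $\varphi=\frac1N\sum_i\tr X_i$, and subtract from each $X_i$ its normalized trace. Then
$$e^{-\varphi}\Psi=e^{X_0}\cdots e^{X_m},\qquad \tr X_i=0.$$

\noindent\textbf{Step 2:} \textsl{Approximation of the exponents.}
Call a skew $Y\in\cW$ \textsl{admissible} if its norm is controlled and $e^{tY}\in\cV_k$ for all real $t$, with $k$ controlled. We show that, for every fixed accuracy, each $X_i$ is approximated in $\cW$ by a sum of a controlled number of admissible elements.

By Step 1 we may truncate the series of $X_i$ at a fixed index. So it suffices to treat a single term $S\xi^l$, where $S$ is a controlled skew-hermitian matrix of trace zero. If $l\le0$, this term lies in $\cW_\out$ and is admissible. If $l>0$, we may add such a term and consider $Sf$, where $f=\xi^l+\xi^{-l}$ is a real polynomial in $x$.

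Order the eigenvalues $i\sigma_1,\ldots,i\sigma_N$ of $S$ so that the partial sums $\tau_j=\sigma_1+\ldots+\sigma_j$ satisfy $|\tau_j|\le\|S\|$. This is possible because the total sum is zero. In an orthonormal eigenbasis,
$$S=\sum_{j<N}i\tau_j(E_{jj}-E_{j+1,j+1}),$$
where the $E_{jj}$ are matrix units. Separate the odd and the even $j$. Each of the two parts is a direct sum of blocks $\diag(i\tau_j,-i\tau_j)$ and zeros. So it has the form $Z-Z^*$ with $Z^2=0$ and $\|Z\|\le\|S\|$.

By Runge's theorem, $f$ is a uniform limit of polynomials $q=\sum_jc_jb^j$ on the filled ellipse bounded by $|\xi|=\rho^2$. The convergence then also holds in $\cW$. For a suitable fixed $q$, the element $(Z-Z^*)f$ is close to
$$Zq-Z^*q^*=\sum_j\bigl((c_jZ)b^j-(c_jZ)^*b^{-j}\bigr).$$
These summands are admissible by \eqref{elem}.

\smallskip
\noindent\textbf{Step 3:} \textsl{Conclusion.}
By the Lie--Trotter formula, $\exp(\sum_jY_j)$ differs from $(\prod_je^{Y_j/M})^M$ by $O(1/M)$. In any Banach algebra the implied constant depends only on $\sum_j\|Y_j\|$. By Steps 1 and 2, $e^{-\varphi}\Psi$ is therefore approximated to any fixed accuracy by some $R\in\cV_k$ with $k$ controlled. The norm of $e^{-\varphi}\Psi$ has a bound independent of that accuracy, and $e^{-\varphi}\Psi R^*-I=(e^{-\varphi}\Psi-R)R^*$. The lemma follows.
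\end{proof}

\begin{proof}[Proof of Proposition \ref{loop}]
The two lemmas give $e^{-\varphi}\Psi R^*=DU_1D^{-1}V_1$. Take $U=e^{\varphi^\inn}U_1$ and $V=e^{\varphi^\out}V_1R$.
\end{proof}

\subsection{Gluing the two solutions}\label{sec:proofC}

\begin{proof}[Proof of Theorem \ref{C}]
Condition \eqref{I} is clearly necessary. Let $F\ne0$ satisfy it.

\smallskip
\noindent\textbf{Step 1:} \textsl{Normalized weights.}
We show that $((x-\omega)(x-\bar\omega))^kF$ has a certificate of type $r$ for a fixed $k$. By Proposition \ref{genus} it suffices to do this for $H$. With $\Theta$ and $\Xi$ from Proposition \ref{two}, the function $\Psi=D\,\Xi\,\Theta^{-1}$ is unitary and controlled near $|\xi|=\rho$. Proposition \ref{loop} gives
$$U^{-1}\Xi=D^{-1}V\Theta\qquad\text{on the ellipse }|\xi|=\rho.$$
The left side is holomorphic inside the ellipse. The right side is holomorphic outside it, apart from a pole at $\infty$ and poles of controlled order at $\omega$ and $\bar\omega$. Both are continuous up to the ellipse. By Morera's theorem they form one rational function $A$ of $x$, and
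$$A^*GA=\Theta^*V^*V\Theta=H.$$
It remains to multiply $A$ by a fixed power of $(x-\omega)(x-\bar\omega)$.

\smallskip
\noindent\textbf{Step 2:} \textsl{General weights.}
Choose $x_0\in\RR$ and $\varepsilon>0$ such that all weights are positive on $[x_0-\varepsilon,x_0+\varepsilon]$. Substitute $x=x_0+\varepsilon/y$, and put
$$\tilde w_j(y)=y^{2d_j}w_j(x),\qquad \tilde F(y)=y^{2d}F(x),$$
where $d_j=\lceil\frac12\deg w_j\rceil$ and $\deg F<2d\le\deg F+2$. The weights $\tilde w_j$ are normalized. Since $\tilde F(0)=0$, the polynomial $\tilde F$ satisfies \eqref{I} for them at every real $y$. Furthermore, $y^2(1+x^2)$ is a positive multiple of $(y-\omega)(y-\bar\omega)$ with $\omega=\varepsilon/(i-x_0)$. By Step 1,
$$\bigl(y^2(1+x^2)\bigr)^k\tilde F=\sum_j\tilde w_j\tilde A_j^*\tilde A_j$$
with matrix polynomials $\tilde A_j$ in $y$ and with $k$ depending only on $w$. The $\tilde w_j$ have degree $2d_j$ and positive leading coefficients. So leading terms cannot cancel, and $\deg\tilde A_j\le k+d-d_j$. Hence $A_j=y^{d_j-k-d}\tilde A_j$ is a polynomial in $x$ of degree at most $k+d-d_j$. Division by $y^{2k+2d}$ gives the required certificate.
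\end{proof}

\section{Removing the denominator without adding rows}

In this section we prove Theorems \ref{A} and \ref{B}. For $G=I$, poles are cancelled by rotating with a constant unitary matrix and dividing rows by linear factors; see \cite{HS}. Most constant unitary matrices do not preserve our $G$. We replace them by \textsl{isometries} of $G$, that is, matrix polynomials $\gamma$ with $\gamma^*G\gamma=G$.

Let $z$ be a nonreal point at which no weight vanishes, and let $h=(x-z)(x-\bar z)$.

\subsection{Isometries with a prescribed value}

\begin{proposition}\label{iso}
There is a constant $c_1$, depending only on $w$ and $z$, with the following property. If $\nu\ge1$, then every constant unitary $N\times N$ matrix equals $\gamma(z)$ for an isometry $\gamma$ of $G$ with $\deg\gamma\le c_1\lambda$.
\end{proposition}

We begin with a matrix of fixed size.

\begin{lemma}\label{shear}
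Let $G_0$ be a diagonal real matrix polynomial which is invertible at $z$ and indefinite near both $+\infty$ and $-\infty$. There is a number $\Delta$ such that each matrix $I+\tau E_{kl}$, with $k\ne l$ and $|\tau|\le1$, equals $\gamma(z)$ for an isometry $\gamma$ of $G_0$ with $\deg\gamma\le\Delta$.
\end{lemma}

\begin{proof}
There is a polynomial vector $u_0$ with $u_0^*G_0u_0>0$ near $\pm\infty$. This is clear if some diagonal entry is positive at both ends. Otherwise one entry is positive only at $+\infty$ and another only at $-\infty$. After multiplication by squares of real monomials they become
$$f_1=x^{2m+1}+\alpha x^{2m}+\ldots,\qquad f_2=-x^{2m+1}+\beta x^{2m}+\ldots.$$
Then $(x+t)^2f_1+x^2f_2=(2t+\alpha+\beta)x^{2m+2}+\ldots$ is positive at both ends for large real $t$. In the same way there is $v_0$ with $v_0^*G_0v_0<0$ near $\pm\infty$.

Let $e_k$, $e_l$ be the coordinate vectors. For a large integer $M$ put
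$$u=e_l+h^Mu_0,\qquad v_1=e_k+h^Mv_0,\qquad d_1=u^*G_0u,\qquad v=d_1v_1-(u^*G_0v_1)u.$$
Near $\pm\infty$ we have $d_1>0$ and $v_1^*G_0v_1<0$, and hence $d_2:=v^*G_0v<0$. Moreover,
$$u^*G_0v=0,\qquad v(z)=d_1(z)e_k,\qquad (u^*G_0)(z)=d_1(z)e_l^T,\qquad d_1(z)\ne0.$$

The polynomial $d=d_1d_2$ is negative near $\pm\infty$. So $2-\varepsilon hd>0$ on $\RR$ for small $\varepsilon>0$, and $2-\varepsilon hd=qq^*$ with $q\in\CC[x]$. Put $a=1-\varepsilon hd$ and $f=\zeta\sqrt\varepsilon\,(x-\bar z)q$, where $|\zeta|=1$. Then
$$a^2+dff^*=1,\qquad f(z)\ne0,\qquad f^*(z)=0.$$
Define
$$\gamma=I+\bigl(fvu^*-f^*uv^*-\varepsilon hd_2\,uu^*-\varepsilon hd_1\,vv^*\bigr)G_0.$$
We have $\gamma u=au+d_1fv$ and $\gamma v=av-d_2f^*u$. These two vectors have the same Gram matrix $\diag(d_1,d_2)$ as $u$ and $v$. On the orthogonal complement of $u$ and $v$ over $\CC(x)$, $\gamma$ is the identity. So $\gamma$ is an isometry, and
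$$\gamma(z)=I+f(z)d_1(z)^2E_{kl}.$$
As $\zeta$ varies, the coefficient of $E_{kl}$ runs through a circle about $0$. Every $\tau$ with $|\tau|\le1$ is a sum of a bounded number of points of this circle. We multiply the corresponding isometries.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
Order the blocks so that $r_1\ge\ldots\ge r_p$. A unitary matrix is a product of at most $p^2$ unitary matrices, each acting on only two blocks. To see this, consider its last $r_p$ columns. For $1<j<p$, a unitary matrix on the blocks $1$ and $j$ annihilates their $j$-th block, because $r_p\le r_1$. One more, on the blocks $1$ and $p$, turns them into the last $r_p$ coordinate vectors. Now use induction on $p$.

So consider a unitary matrix on two blocks $i\neq j$. By the cosine--sine decomposition \cite{PW} it equals $U_1RU_2$. Here $U_1$ and $U_2$ are block diagonal unitary matrices, and hence constant isometries of $G$. The matrix $R$ is a product of rotations in disjoint coordinate planes by angles $\theta\in[0,\pi/2]$. Their number is at most $\min(r_i,r_j)\le\lambda\nu$. Each rotation is a product of three matrices $I+\tau E_{kl}$, with $\tau=-\tan(\theta/2)$ or $\tau=\sin\theta$.

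Put $\mu=\max(1,\lfloor\nu/6\rfloor)$, so that $\mu\ge\nu/12$. Divide the rotations into at most $\lceil12\lambda\rceil$ groups of at most $\mu$ rotations. Within a group, enlarge each coordinate plane by at most four coordinates, so that the corresponding principal submatrix $G_0$ of $G$ is indefinite near both $+\infty$ and $-\infty$. If $\mu>1$, the enlarged sets can be chosen disjoint, because each of the four required signs is available on at least $\nu\ge6\mu$ coordinates.

The matrices $G_0$ have size at most $6$, so they belong to a finite list which depends only on $w$. By Lemma \ref{shear}, each group of rotations is the value at $z$ of a direct sum of isometries whose degree is bounded in terms of $w$ and $z$. Multiplying over all groups and all factors proves the proposition.
\end{proof}

\subsection{Division of rows}

\begin{lemma}\label{divide}
Let $\nu\ge1$ and let $F=A^*GA$ be a certificate. Let $\mathcal J\subseteq\{1,\ldots,N\}$ satisfy $\rank F(z)\le N-|\mathcal J|$. Then $F=\hat A^*G\hat A$ for a matrix polynomial $\hat A$ with $\deg\hat A\le\deg A+2c_1\lambda$ whose rows with index in $\mathcal J$ are divisible by $x-z$.
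\end{lemma}

\begin{proof}
Put $V=\ran A(z)$ and $W=\{v\in V:A^*(z)G(z)v=0\}$. Then $\dim V-\dim W=\rank F(z)$. If we replace $A$ by $\gamma A$ for an isometry $\gamma$, these spaces become $\gamma(z)V$ and $\gamma(z)W$. By Proposition \ref{iso} we can arrange that $W$ is spanned by coordinate vectors $e_k$, $k\in\mathcal I$.

Since $G(z)$ is diagonal and invertible, $A^*(z)e_k=0$ for $k\in\mathcal I$. That is, these rows of $A$ vanish at $\bar z$. Multiply them by $(x-z)/(x-\bar z)$. This changes neither $A^*GA$ nor the degree. The new range of $A(z)$ is the projection of $V$ along $W$, so its dimension is $\rank F(z)$. A second isometry from Proposition \ref{iso} moves it into the span of the $e_k$ with $k\notin\mathcal J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $F\ne0$ satisfy \eqref{I} and \eqref{R}. Let $w_j'$ be $w_j$ divided by all its monic irreducible quadratic factors over $\RR$, and let $G'$ be the corresponding matrix. The signs on $\RR$ do not change, and so neither do \eqref{I}, $\nu$ and $\lambda$. Theorem \ref{C} gives
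$$(1+x^2)^kF=A^*G'A,\qquad \deg A\le\tfrac12\deg F+k+1.$$
If $k\ge1$, apply Lemma \ref{divide} to this certificate with $z=i$ and $\mathcal J=\{1,\ldots,N\}$, and divide all rows by $x-i$. This lowers $k$ by one. After $k$ steps we have a certificate for $F$ with the weights $w_j'$.

Now restore the quadratic factors $h=(x-z)(x-\bar z)$ one at a time. As the $w_j$ are squarefree, none of the current weights vanishes at $z$. Let $\mathcal J$ consist of the rows whose weight $w_j$ is divisible by $h$. By \eqref{R}, $\rank F(z)\le N-|\mathcal J|$. Apply Lemma \ref{divide}, divide the rows in $\mathcal J$ by $x-z$, and multiply their weights by $h$.

The number of steps and the constants $c_1$ depend only on $w$. Since $\lambda\ge1$, the final certificate has degree at most $\deg F+c\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implications $3\Rightarrow2\Rightarrow1$ are clear. Assume 1, and let $G=I_r\oplus gI_s$. The rank of $F$ over $\CC(x)$ is attained at real points outside $K$, so it is at most $r+s$. This gives \eqref{I} in the interior of $K$. At the endpoints $n_+(F)\le r$ by lower semicontinuity. So \eqref{I} holds on $\RR$.

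If $r,s\ge1$, then $\nu=\min(r,s)$ and $\lambda=1$, and Theorem \ref{B} gives 3. If $s=0$, apply Theorem \ref{FR} to $F$. If $r=0$, then $F$ vanishes at the endpoints, and Theorem \ref{FR} applies to $F/g$.
\end{proof}

Theorem \ref{B} also gives the length of $F$ in the preordering. Let $K$ be as in Theorem \ref{A} and let $F\ne0$ be positive semidefinite on $K$. Let $\ell(F)$ be the least number of terms in an identity $F=\sum_if_iv_i^*v_i$, where each $v_i$ is a polynomial row and each $f_i$ is a product of distinct natural weights. For a gap $\Gamma$ put $m_\pm(\Gamma)=\max_{x\in\Gamma}n_\pm(F(x))$, and let
$$L(F)=\max_\Gamma\bigl(m_+(\Gamma)+m_-(\Gamma)\bigr)\ \ge\ \rank F.$$

\begin{corollary}\label{length}
We have $L(F)\le\ell(F)\le L(F)+1$. Moreover, $\ell(F)=L(F)$ if $L(F)>\rank F$, or if $F$ is indefinite near both $+\infty$ and $-\infty$.
\end{corollary}

\begin{proof}
Each $f_i$ has constant sign on each gap, which gives the lower bound. Let $N\ge L(F)$, and assume that $N>\rank F$ or that $F$ is indefinite at both ends. Put $q_\Gamma=m_-(\Gamma)$ for bounded gaps and $q_\Gamma=\max(1,m_-(\Gamma))$ for unbounded ones. Then $q_\Gamma\le N-m_+(\Gamma)$ for all gaps, and $q_\Gamma\le N-1$ for the unbounded ones.

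Choose $f_1,\ldots,f_N$ so that the natural weight of $\Gamma$ divides exactly $q_\Gamma$ of them. The $f_i$ are squarefree. The matrix $G=\diag(f_1,\ldots,f_N)$ has inertia $(N-q_\Gamma,q_\Gamma)$ on $\Gamma$, so $\nu\ge1$. Condition \eqref{I} follows as in the proof of Theorem \ref{A}, and Theorem \ref{B} gives $\ell(F)\le N$.
\end{proof}

\section{The degree bound and the hypotheses are sharp}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Take the natural weights of $[0,1]\cup[2,3]$, and let $1\le\nu\le2m$. There are a type $r$ with parameters $\nu$ and $\lambda=1+4m/\nu$, and a quadratic $F$ satisfying \eqref{I}, such that every certificate of type $r$ for $F$ has degree at least $(\lambda-5)/4$.
\item In Theorem \ref{B}, the existence of a certificate can fail if $\nu=0$, and it can fail if a weight is not squarefree. The degree bound can fail if the weights are nowhere simultaneously positive.
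\end{enumerate}
\end{theorem}

The proof uses Zalar's example \cite[Proposition 3.4]{Z}. The polynomial
$$F_0=\begin{bmatrix}x+1&\sqrt6\\ \sqrt6&x^2-4x+6\end{bmatrix},\qquad\det F_0=x(x-1)(x-2),$$
is positive semidefinite on $[0,1]\cup[2,\infty)$. It has no certificate, of any type, whose weights are products of $1$, $x$ and $(x-1)(x-2)$.

\begin{proof}[Proof of Theorem \ref{sharp}.1]
Let
$$w=(1,\ x,\ (x-1)(x-2),\ 3-x),\qquad r=(2m,2m,2m,\nu),\qquad F=F_0\otimes I_m.$$
Then \eqref{I} holds, and the parameters are as stated. Take a certificate of type $r$, and let $\Delta=\max(0,\deg A_4)$. The condition $A_4(I_2\otimes\eta)=0$ imposes at most $2\nu(\Delta+1)$ linear equations on $\eta\in\CC^m$. If a unit vector $\eta$ satisfied them, compression by $I_2\otimes\eta$ would give a certificate for $F_0$ without the weight $3-x$. Hence $A_4\ne0$ and $2\nu(\Delta+1)\ge m$. The last summand therefore has degree
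$$2\Delta+1\ge m/\nu-1=(\lambda-5)/4.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}.2]
The same example with $\nu=0$ satisfies \eqref{I} and has no certificate.

Next let $w=(1,(1-x^2)^3)$, $r=(1,1)$ and $F=1-x^2$. Condition \eqref{I} holds, but a certificate would force $F$ to have a multiple zero at $1$.

Finally, let $w=(x,-x)$, $r=(1,1)$ and $F=xF_1$, where
$F_1=\left[\begin{smallmatrix}0&1\\1&x^{2m}\end{smallmatrix}\right]$ and $m\ge1$.
Condition \eqref{I} holds and $\lambda=1$. A certificate means that $F_1=A^*JA$ with $J=\diag(1,-1)$. If $u$ and $v$ are the columns of $A$, then
$$J=AF_1^{-1}A^*=-x^{2m}uu^*+uv^*+vu^*.$$
Hence $\deg v\ge2m$. The certificate has degree at least $4m+1$, while $\deg F=2m+1$.
\end{proof}

\begin{remark}
Inertia cannot decide the case left open in Corollary \ref{length}. The matrices $F_0$ and $\diag(x,(x-1)(x-2))$ have the same inertia at every real point. On $K=[0,1]\cup[2,3]$ the second has length $2$. The first has length $3$, since in a representation with two terms both weights would be positive on $(3,\infty)$ and so would not contain $3-x$.
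\end{remark}

\section{Generalization of the results to operator coefficients}\label{sec:op}

Since the degree bound does not depend on $n$, it passes to infinite dimensions. Let $\cH$ be a complex Hilbert space. For a self-adjoint operator $M$, let $n_\pm(M)$ be the supremum of the dimensions of the finite-dimensional subspaces on which $\pm M$ is positive definite.

We now allow $r_j=\infty$. In a certificate of type $r$, the coefficients of $A_j$ belong to $B(\cH,\CC^{r_j})$ if $r_j$ is finite, and to $B(\cH)$ otherwise. The numbers $n_\pm(G(x))$ and $\rank G(z)$ are the corresponding sums of the $r_j$. If exactly one $r_j$ is infinite, we read $N-\max_jr_j$ as the sum of the others. If $\nu=\infty$, we put $\lambda=p$.

\begin{theorem}\label{op}
Theorem \ref{B} holds for hermitian $F\in B(\cH)[x]$, with the same constant $c$, for every type with $\nu\ge1$ such that either $\nu=\infty$ or at most one $r_j$ is infinite.
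\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency we use weak compactness, as is done in \cite{JZ} to show that truncated quadratic modules are closed.

Compress $F$ to a finite-dimensional subspace $\cH_\alpha$. Replace each infinite $r_j$ by one integer which exceeds both $\dim\cH_\alpha$ and the sum of the finite $r_j$. Then \eqref{I} and \eqref{R} hold for the compression, $\nu\ge1$, and $\lambda$ does not increase. Theorem \ref{B} gives a certificate of degree at most $\deg F+c\lambda$. Extend its factors $A_{j,\alpha}$ by zero to $\cH$.

On a compact interval where all weights are positive we have $\|A_{j,\alpha}(x)\|^2\le\|F(x)\|/w_j(x)$. So the coefficients of the $A_{j,\alpha}$ are bounded uniformly in $\alpha$. Pass to a subnet along which the coefficients of all $A_{j,\alpha}$ and all $A_{j,\alpha}^*A_{j,\alpha}$ converge in the weak operator topology.

If $r_j$ is finite, then $A_{j,\alpha}$ converges strongly to some $A_j$, because the target space is finite-dimensional. Hence $A_{j,\alpha}^*A_{j,\alpha}$ converges weakly to $A_j^*A_j$. If $r_j=\infty$, the limit of $A_{j,\alpha}^*A_{j,\alpha}$ is an operator polynomial which is positive semidefinite on $\RR$. By the operator Fej\'er--Riesz theorem \cite[Chapter 6]{RR}, it equals $A_j^*A_j$ for some $A_j\in B(\cH)[x]$. In the limit we obtain $F=\sum_jw_jA_j^*A_j$ with the required degree.
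\end{proof}

For the natural weights of an infinite compact set and $r=(\infty,\ldots,\infty)$, this recovers the complex case of \cite[Theorem A]{JZ}. For $w=(1,g)$ and $r=(\infty,s)$ it gives the following.

\begin{corollary}
Let $K$, $g$ and $c$ be as in Theorem \ref{A}, and let $s\ge1$. Suppose that a hermitian $F\in B(\cH)[x]$ is positive semidefinite on $K$ and satisfies $n_-(F(x))\le s$ for all real $x$. Then $F=A^*A+gB^*B$ with $A\in B(\cH)[x]$ and $B\in B(\cH,\CC^s)[x]$, where both summands have degree at most $\deg F+c$.
\end{corollary}

\end{document}
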